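# A short proof that the transversal polytope of an abelian group table has dimension (n−1)(n−2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee recently proved that if the Cayley table of an abelian group of order $n$ has a transversal, then the convex hull of its transversals has dimension $(n-1)(n-2)$. His proof constructs complete mappings separately for many classes of groups and then combines them. We give a short, self-contained proof of the full theorem. It uses one exchange of three edges, available in every transversal, and one averaging identity.

## 1. Introduction

Let $G$ be a finite abelian group of order $n$, written additively. Its Cayley table has the symbol $x+y$ in row $x$ and column $y$. A *transversal* is a set of $n$ cells that contains each row, each column and each symbol once. By a theorem of Paige [6] (see also Hall and Paige [3]), a transversal exists if and only if the Sylow 2-subgroup of $G$ is trivial or noncyclic. The *transversal polytope* is the convex hull in $\mathbb R^{G\times G}$ of the incidence vectors of the transversals.

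**Theorem 1** (Lee [4, Theorem 5.31]). *Let $G$ be an abelian group of order $n$ whose Sylow 2-subgroup is trivial or noncyclic. Then its transversal polytope has dimension $(n-1)(n-2)$. Every linear equation valid on it is a linear combination of the row, column and symbol equations.*

**Previous work.** The only earlier proof we know of is Lee's. It reduces the theorem to finding, for each of $(n-1)(n-2)$ characters of $G\times G$, a transversal on which that character has nonzero sum. For the additive group of a finite field, linear maps suffice [4, Corollary 3.3]. The general case takes more than twenty auxiliary results [4, §§5.3–5.6]. They include:

- liftings from subgroups and quotients;
- switches built from Teichmüller units of $\mathbb Z_{p^f}$ and of Galois rings;
- a nonlinear family for cyclic 3-groups;
- several designs, case analyses and inductions for 2-groups;
- couplings of Sylow subgroups by Gauss periods, with a separate construction for the primes 2 and 3.

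The other results of [4], such as those on assignment polytopes and symmetric matrices, are independent of Theorem 1 and are not treated here.

**What is new.** We replace all of these constructions by Lemma 3 and identity (5) below. The idea is to forget which end of a cell is the row and which is the column, so that a transversal becomes an undirected 2-regular graph on $G$. After a suitable translation, any two cells of any transversal then take part in an exchange of three edges. The effect of this exchange on a character sum is a multiple of a $3\times3$ determinant, and averaging shows that the effect cannot always be zero.

The proof uses no induction, no classification of abelian $p$-groups and no computer calculation. Beyond the basic properties of characters it needs only Paige's existence theorem, whose short proof is included in the appendix.

**Credit.** The reduction to characters in Section 2 is Lee's [4, Proposition 5.1], and we reprove it. Lee also uses the symmetry between rows, columns and symbols, as well as three-cell exchanges inside specially constructed complete mappings [4, Lemmas 5.20 and 5.21]. Cycles on $G$ whose edges are labelled by sums appear in [1, 5]. Our exchange was suggested by the exchange arguments of Paige [6] and M. Hall [2].

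## 2. Reduction to characters

Write the cell in row $x$ and column $y$ as $(x,y,z)$ with $z=-x-y$. The cells form the group
$$E=\{(x,y,z)\in G^3: x+y+z=0\}.$$
A transversal is a subset of $E$ on which each of the three coordinates takes every value exactly once. Translating by an element of $E$, or permuting the coordinates, takes transversals to transversals.

A *character* is a homomorphism to the unit circle. A nontrivial character sums to zero over the group. Call a triple $(\alpha,\beta,\gamma)$ of characters of $G$ **null** if
$$\sum_{(x,y,z)\in T}\alpha(x)\beta(y)\gamma(z)=0\qquad\text{for every transversal }T.$$
Every permutation of a null triple is null.

**Proposition 2.** *If the Sylow 2-subgroup of $G$ is trivial or noncyclic, then no triple of pairwise distinct characters is null.*

*Proof of Theorem 1 from Proposition 2.* Let $N$ be the space of functions $f:E\to\mathbb C$ that sum to zero on every transversal. It is invariant under translations. The component of $f$ along a character $\chi$ of $E$ is $n^{-2}\sum_{e\in E}\overline{\chi(e)}\,f(\cdot+e)$, a combination of translates of $f$. So $N$ is spanned by the characters of $E$ that it contains.

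The characters of $E$ are the $n^2$ functions $u(x)v(y)$, where $u,v$ are characters of $G$.

- If $u=v=1$, the character is not in $N$, because a transversal exists.
- If exactly two of $u,v,1$ are equal, it is a nontrivial character of a single coordinate $x$, $y$ or $z$, so it is in $N$. There are $3(n-1)$ of these.
- If $u,v,1$ are distinct, it is not in $N$, by Proposition 2.

Thus $\dim N=3(n-1)$, and the incidence vectors of the transversals have rank $n^2-3(n-1)$, over $\mathbb C$ and hence over $\mathbb R$. They lie in the hyperplane with coordinate sum $n$, which misses the origin. Their affine hull therefore has dimension
$$n^2-3(n-1)-1=(n-1)(n-2).$$
Finally, if $f$ has sum $\lambda$ on every transversal, then $f-\lambda/n\in N$. So $f$ is a sum of functions of single coordinates, which is the second assertion. ∎

## 3. The exchange

Fix characters $\alpha,\beta,\gamma$, and put $u=\alpha\bar\gamma$ and $v=\beta\bar\gamma$. On $E$ we have $\alpha(x)\beta(y)\gamma(z)=u(x)v(y)$.

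For a cell $t=(x,y,z)$, put $g_1=0$, $g_2=x$, $g_3=x+y$, with indices read modulo 3, and define
$$
D(t)=\det\begin{pmatrix}u(g_1)&u(g_2)&u(g_3)\\ v(g_1)&v(g_2)&v(g_3)\\ 1&1&1\end{pmatrix}
=\sum_{i=1}^3\bigl(u(g_i)v(g_{i+1})-v(g_i)u(g_{i+1})\bigr). \tag{1}
$$
Multiplying column $i$ by $\gamma(g_i)$ turns the three rows into the values of $\alpha$, $\beta$ and $\gamma$. Hence *$|D(t)|$ does not change when $\alpha,\beta,\gamma$ are permuted.*

**Lemma 3.** *Suppose that $(\alpha,\beta,\gamma)$ is null. Let $T$ be a transversal containing $(0,0,0)$, let $t=(x,y,z)\in T$, and let $(c,\,y-c,\,-y)$ be the cell of $T$ with third coordinate $-y$. If $D(t)\ne0$, then $\alpha(c)=\beta(c)=\gamma(c)$.*

*Proof.* A *rainbow 2-factor* is an undirected multigraph on the vertex set $G$ in which every vertex has degree 2 and every element of $G$ is the sum $p+q$ of exactly one edge $\{p,q\}$. Loops are allowed and contribute 2 to the degree.

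Such a graph $F$ is a disjoint union of cycles. Orient each cycle. The cells $(p,q,-p-q)$ given by the arcs $p\to q$ form a transversal, and so do the cells given by the reversed arcs. The character $u(x)v(y)$ sums to zero on both. Adding the two sums gives
$$
\sum_{\{p,q\}\in F}w(p,q)=0,\qquad\text{where }\ w(p,q)=u(p)v(q)+v(p)u(q). \tag{2}
$$

Now let $F$ have one edge $\{p,\ q+x+c\}$ for each cell $(p,q,r)\in T$. Since $T$ is a transversal, $F$ is a rainbow 2-factor.

As $D(t)\neq0$, we have $t\ne(0,0,0)$. Both cells lie in $T$, so $x,y,z$ are all nonzero. The cells $(0,0,0)$, $t$ and $(c,y-c,-y)$ therefore have distinct third coordinates $0$, $-x-y$ and $-y$. They give three distinct edges of $F$:
$$\{0,\ x+c\},\qquad\{x,\ x+y+c\},\qquad\{c,\ x+y\}.$$
As unordered pairs, these are $\{g_i,\ g_{i+1}+c\}$ for $i=1,2,3$. Make the exchange
$$\{g_i,\ g_{i+1}+c\}\ \longrightarrow\ \{g_{i+1},\ g_i+c\}\qquad(i=1,2,3).$$
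It preserves the sum of each edge and the multiset of the six endpoints. So the result is again a rainbow 2-factor, even if some endpoints coincide.

By (2), the three old edges and the three new edges have the same total weight $w$. For all $p,q\in G$,
$$w(p,\,q+c)-w(q,\,p+c)=\bigl(v(c)-u(c)\bigr)\bigl(u(p)v(q)-v(p)u(q)\bigr).$$
Summing over $(p,q)=(g_i,g_{i+1})$ and using (1), we get
$$\bigl(v(c)-u(c)\bigr)\,D(t)=0. \tag{3}$$
Hence $\alpha(c)=\beta(c)$. The triple $(\beta,\gamma,\alpha)$ is also null and has the same $|D(t)|$. The same argument, with the same $T$, $t$ and $c$, therefore gives $\beta(c)=\gamma(c)$. ∎

*Example.* In $\mathbb Z_9$, let $T$ be the main diagonal and take $x=y=2$, so that $c=1$. Then $F$ has the edges $\{p,p+3\}$ and consists of three triangles. The exchange replaces $\{0,3\},\{2,5\},\{4,1\}$ by $\{2,1\},\{4,3\},\{0,5\}$. The result is the cycle $(0\,5\,8\,2\,1\,7\,4\,3\,6)$, whose edge sums are $5,4,1,3,8,2,7,0,6$.

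## 4. Proof of Proposition 2

Suppose that $\alpha,\beta,\gamma$ are distinct and form a null triple. Keep the notation of Section 3, and let
$$K=\{g\in G:\alpha(g)=\beta(g)=\gamma(g)\}=\ker u\cap\ker v,\qquad m=|G/K|.$$
Since $1,u,v$ are distinct characters of $G/K$, we have $m\ge3$.

Write $G=P\oplus H$, where $P$ is the Sylow 2-subgroup and $|H|$ is odd. By Paige's theorem $P$ has a transversal, which we translate so that it contains the zero cell. Let $T$ be its product with the transversal $\{(h,h,-2h):h\in H\}$ of $H$. Then $T$ is a transversal of $G$ containing $(0,0,0)$, and the first two coordinates of each of its cells are congruent modulo $P$.

For $t=(x,y,z)$, formula (1) reads
$$D(t)=v(x)+u(x)v(x+y)+u(x+y)-u(x)-v(x+y)-v(x)u(x+y).$$
Dividing by $v(x)$ and using $x+y+z=0$, we obtain, term by term,
$$
\frac{D(t)}{v(x)}=1+\alpha(x)\beta(y)\gamma(z)+\overline{\beta(x)\gamma(y)\alpha(z)}-(\alpha\bar\beta)(x)-(\beta\bar\gamma)(y)-(\gamma\bar\alpha)(z). \tag{4}
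$$
Sum (4) over $t\in T$. The second and third terms contribute zero, because $(\alpha,\beta,\gamma)$ and $(\beta,\gamma,\alpha)$ are null. The last three contribute zero, because each is a nontrivial character of a single coordinate. Therefore
$$
\sum_{t\in T}\frac{D(t)}{v(x)}=n,\qquad\text{and so}\qquad\sum_{t\in T}|D(t)|\ge n. \tag{5}
$$

For $t\in T$, let $c(t)$ be the element $c$ of Lemma 3. The lemma says that $D(t)=0$ unless $c(t)\in K$. We show that this contradicts (5).

**Case 1: $m$ is odd.** Then $P\subseteq K$, so the first two coordinates of each cell of $T$ are congruent modulo $K$. Suppose that $c=c(t)\in K$. The cell $(c,y-c,-y)$ shows that $y\in K$, and then the cell $t$ shows that $x\in K$. So every entry of the matrix in (1) is 1, and $D(t)=0$ here too. Thus $D$ vanishes on all of $T$, contradicting (5).

**Case 2: $m$ is even.** Then $m\ge4$. We claim that $|D(t)|\le m$ for every $t$. For $m\ge6$ this is clear, since (1) has six terms of modulus 1.

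Let $m=4$. Then one of $\alpha\bar\gamma$, $\beta\bar\gamma$, $\alpha\bar\beta$ has order 2: if neither $u$ nor $v$ does, they are the two generators of a cyclic group of order 4, and $u\bar v$ has order 2. By the symmetry of $|D(t)|$, we may assume for this estimate that $v$ takes only the values $\pm1$. Expanding (1) along the first row gives
$$|D(t)|\le|v(g_2)-v(g_3)|+|v(g_3)-v(g_1)|+|v(g_1)-v(g_2)|\le4,$$
because two of the three values of $v$ coincide. This proves the claim.

Since $T$ is a transversal, $t\mapsto c(t)$ is a bijection from $T$ to $G$. So exactly $n/m$ cells of $T$ have $c(t)\in K$. One of them is the zero cell, where $D$ vanishes. Hence
$$\sum_{t\in T}|D(t)|\le\Bigl(\frac nm-1\Bigr)m<n,$$
again contradicting (5).

This proves Proposition 2, and with it Theorem 1. ∎

## Appendix. Paige's theorem

For completeness we prove the existence theorem used above. The proof is the classical exchange argument [2, 6], phrased with paths.

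**Theorem** (Paige [6]). *A finite abelian group $G$ has a transversal if and only if its Sylow 2-subgroup is trivial or noncyclic.*

*Proof.* Let $s$ be the sum of all elements of $G$. Pairing $g$ with $-g$ shows that $s$ is the sum of the elements of $\{g:2g=0\}\cong\mathbb Z_2^r$. So $2s=0$, and $s\ne0$ exactly when $r=1$, that is, when the Sylow 2-subgroup is nontrivial and cyclic. If a transversal exists, adding up all its coordinates gives $3s=0$, and so $s=0$.

Conversely, let $s=0$. Take a largest set $T$ of cells in which no row, column or symbol is repeated. If $|T|=n-1$, the missing values of the three coordinates have sum $3s=0$. They form a cell that can be added to $T$, a contradiction.

If $|T|\le n-2$, choose two unused rows $x_1\neq x_2$. After adding a constant to all columns of $T$, and hence to all its symbols, we may assume that the symbol $x_1+x_2$ is unused. Draw an arc $x\to y$ on the vertex set $G$ for each $(x,y,z)\in T$. All in-degrees and out-degrees are at most 1, so the components are directed cycles and directed paths, where a single vertex counts as a path. The vertices $x_1$ and $x_2$ have out-degree 0, so they are the last vertices of two different paths.

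Reverse the path that ends at $x_2$, and add the arc $x_1\to x_2$. All in-degrees and out-degrees are still at most 1, and the arcs still have distinct sums. This contradicts the maximality of $T$. Hence $|T|=n$. ∎

## References

1. R. Beals, J. A. Gallian, P. Headley and D. Jungreis, *Harmonious groups*, J. Combin. Theory Ser. A **56** (1991), 223–238.
2. M. Hall, Jr., *A combinatorial problem on abelian groups*, Proc. Amer. Math. Soc. **3** (1952), 584–587.
3. M. Hall and L. J. Paige, *Complete mappings of finite groups*, Pacific J. Math. **5** (1955), 541–549.
4. J. Lee, *The dimension of multi-index assignment polytopes and Latin-square transversal polytopes, via association schemes*, arXiv:2611.12780 (2026).
5. V. F. Lev, *Sums and differences along Hamiltonian cycles*, arXiv:math/0601633 (2006).
6. L. J. Paige, *A note on finite abelian groups*, Bull. Amer. Math. Soc. **53** (1947), 590–593.
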